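\documentclass[12pt]{article}
\title{Shannon orbit equivalence and groups of intermediate growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[round,authoryear]{natbib}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\newtheorem{conjecture}[maintheorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{example*}{Example}
\newtheorem*{question*}{Question}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\cX}{\mathcal X}
\newcommand{\St}{\operatorname{St}}
\newcommand{\tow}{\operatorname{tow}}
\renewcommand{\bar}{\overline}

\begin{document}
\maketitle

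\begin{abstract}
We show that there are groups of intermediate growth that are not Shannon
orbit equivalent to $\Z$, or to any other group of polynomial growth. The
examples include the wreath products of Bartholdi and Erschler and a generic
Grigorchuk group. The proof assigns an entropy to every subgroup, and shows
that the maximizers of a penalized version of this entropy must be normal.
\end{abstract}

\section{Introduction}

Orbit equivalence cannot tell infinite amenable groups apart: by the theorem
of \citet{OW80}, each of them has a free action with the same orbits as an
action of $\Z$. The geometry of the groups reappears when one limits the cost
of translating one action into the other. If the cost is word length, much is
known about what survives. If it is the number of bits needed to name the
translation, much less is known. In this paper we show that this weaker
restriction already separates groups of subexponential growth.

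Suppose that countable groups $G$ and $\Gamma$ act freely on a standard
probability space $\Omega$, preserving the measure and with the same orbits.
The equation
\[
\omega g=\omega\, c(g,\omega),\qquad g\in G,\ \omega\in\Omega,
\]
defines the {\bf orbit cocycle} $c(g,\omega)\in\Gamma$, and there is a similar
cocycle in the other direction. Three kinds of restrictions on these cocycles
have been studied.

\begin{description}
\item{\it Integrability.} If the word lengths of both cocycles have finite
mean, then $G$ and $\Gamma$ have the same growth. This is Bowen's theorem in
the appendix to \citet{Austin16}.

\item{\it Lower moments.} \citet*{DKLT} showed that weaker moment conditions
constrain the isoperimetric profiles of the two groups, and constructed
couplings for which these constraints are nearly sharp. See \citet{CD26} for
recent work on lamplighter-like groups.

\item{\it Finite entropy.} Following \citet{KL21}, the orbit equivalence is
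called {\bf Shannon} if, for both cocycles, the value at each fixed group
element is a random variable of finite Shannon entropy. They showed that for
many groups this suffices to preserve the entropy of the actions.
\end{description}

Two groups are {\bf Shannon orbit equivalent} if they have such a pair of
actions. This relation does not preserve the growth function. The couplings of
\citet{DKLT} between $\Z^d$ and $\Z$ have moments of positive order, so they
are Shannon. Moreover, a random variable of finite entropy can have arbitrarily
heavy tails, so obstructions that rest on moments do not apply. This leads to
the following question, which we have not seen in print in this exact form.

\begin{question*}
Is every infinite finitely generated group of subexponential growth Shannon
orbit equivalent to $\Z$?
\end{question*}

We know of no earlier result that separates a group of subexponential growth
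from $\Z$ in this sense. Our main theorem gives a negative answer. In its
statement, $A\wr_X B=\big(\bigoplus_X A\big)\rtimes B$ is the permutational
wreath product, and $G_w$, $w\in\{0,1,2\}^\N$, are the groups of
\citet{Grigorchuk84}.

\begin{maintheorem}\label{T:main}
A countable group that contains one of the following groups is not Shannon
orbit equivalent to any group of polynomial growth:
\begin{enumerate}
\item[(a)] $A\wr_X B$, where $A$ is nontrivial and $B$ is a finitely generated
group acting transitively on an infinite set $X$;
\item[(b)] $G_w$, for $w$ in a certain comeager subset of $\{0,1,2\}^\N$.
\end{enumerate}
\end{maintheorem}

\begin{example*}
Let $B$ be the first Grigorchuk group and $X$ the orbit of the ray $111\cdots$
of the binary tree. \citet{BE12} proved that $(\Z/2\Z)\wr_X B$ has growth
$\exp(n^{\alpha_0})$, where $\alpha_0=0.767\ldots$. By varying the base group,
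\citet{BE14} obtained wreath products of the same kind with growth
$\exp(n^\alpha)$ for every $\alpha\in[\alpha_0,1)$. So each of these growth
rates occurs for a group that is not Shannon orbit equivalent to $\Z$. Part (b)
adds examples that are just-infinite, residually finite torsion groups.
\end{example*}

Both parts come from one restriction on abelian sections. Call a function of
$\ell$ {\bf tower-bounded} if, for large $\ell$, it is at most some fixed
iterate of the exponential function.

\begin{maintheorem}[Short elements generate small modules]\label{T:tool}
Let $G$ be a finitely generated subgroup of a countable group that is Shannon
orbit equivalent to a group of polynomial growth. There is a tower-bounded
function $d:\N\to\N$ with the following property. Let $N_0\le N$ be normal
subgroups of $G$ such that $N/N_0$ is an elementary abelian $p$-group for some
prime $p$, and let $v\in N$ have word length at most $\ell$. Then the
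conjugates of $v$ span a subspace of $N/N_0$ of dimension at most $d(\ell)$.
\end{maintheorem}

Only the cocycle with values in the group of polynomial growth is used. We blur
that cocycle with a finite amount of noise, and let $\psi(U)$ be the
information about the position within an orbit of a subgroup $U$ that is lost
as a result. The function $\psi$ is bounded and supermodular, and short
elements contribute a definite amount to it. The noise can be chosen so that
conjugation by a generator changes $\psi$ very little. This is where finite
entropy and nilpotency enter.

The main step turns this approximate invariance into exact invariance. For
$\theta>0$ consider the largest subspace of $N/N_0$ that maximizes
$\psi(U)-\theta\dim U$. Such families of maximizers are familiar from the
filtrations of \citet{HN75} and from polymatroid theory \citep{Fujishige80}.
The monotonicity argument of \citet{Topkis78} shows that a generator can move
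the maximizer only for a small set of values of $\theta$. For the other values
we get a finite-dimensional submodule that contains $v$.

We expect that the examples reflect a general rule.

\begin{conjecture}
A finitely generated group that is Shannon orbit equivalent to a group of
polynomial growth has polynomial growth itself.
\end{conjecture}

We do not prove this. In particular, we do not know whether the first
Grigorchuk group is Shannon orbit equivalent to $\Z$.

\paragraph{Organization.}
Section~\ref{s:charts} isolates the property of the cocycle that we need and
recalls some facts about entropy. The noise is constructed in
Section~\ref{s:registers}, and the entropy of a subgroup is defined and studied
in Section~\ref{s:subgroups}. Section~\ref{s:super}, which can be read
independently, deals with supermodular functions. Theorem~\ref{T:tool} is
proved in Section~\ref{s:sections}, and Theorem~\ref{T:main} in
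Section~\ref{s:main}.

\section{Cocycles and entropy}\label{s:charts}

\paragraph{Conventions.} Groups act on the right unless stated otherwise, and
$g^h=h^{-1}gh$. Logarithms are to base $2$. We ignore invariant null sets.

\paragraph{Charts.} If $G$ acts on $\Omega$, a {\bf cocycle} with values in a
group $\Lambda$ is a measurable map $c:G\times\Omega\to\Lambda$ such that
$c(gh,\omega)=c(g,\omega)\,c(h,\omega g)$.

\begin{definition}
A {\bf chart} for $G$ is a free measure-preserving action of $G$ on a standard
probability space $\Omega$, together with a cocycle $c$ into a countable
nilpotent group $\Lambda$, such that
\begin{itemize}
\item $c(g,\cdot)$ has finite entropy for every $g\in G$, and
\item for some constant $m$, all maps $g\mapsto c(g,\omega)$ are at most
$m$-to-one.
\end{itemize}
\end{definition}

A chart for a group restricts to a chart for any subgroup.

\begin{lemma}\label{L:chart}
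If $G$ is Shannon orbit equivalent to a group $\Gamma$ of polynomial growth,
then $G$ has a chart.
\end{lemma}

\begin{proof}
By \citet{Gromov81}, $\Gamma$ has a nilpotent subgroup $\Lambda$ of finite
index. Let $J$ be a set of representatives for the cosets $\Lambda\gamma$, and
let $c_0:G\times\Omega\to\Gamma$ be the orbit cocycle. For $j\in J$ there are
unique $\lambda\in\Lambda$ and $j'\in J$ with $j\,c_0(g,\omega)=\lambda j'$.
Set
\[
(\omega,j)g=(\omega g,j'),\qquad c(g,(\omega,j))=\lambda .
\]
This is a free action on $\Omega\times J$ that preserves the product of the
given measure with the uniform one, and $c$ is a cocycle for it. The entropy of
$c(g,\cdot)$ exceeds that of $c_0(g,\cdot)$ by at most $\log|J|$. Given
$(\omega,j)$, the pair $(\lambda,j')$ determines $c_0(g,\omega)$ and hence $g$.
So we can take $m=|J|$.
\end{proof}

\paragraph{Entropy.} We write $H(Y)$ and $H(Y|Y')$ for the entropy and
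conditional entropy of discrete random variables. If $Y''$ is a function of $Y$
and also a function of $Y'$, then the mutual information of $Y$ and $Y'$ is at
least $H(Y'')$. That is,
\begin{equation}\label{e:shannon}
H(Y,Y')+H(Y'')\le H(Y)+H(Y').
\end{equation}

For an event $E$, let $Y^E$ be the variable that equals $Y$ on $E$ and a new
symbol $*$ elsewhere. The next lemma is an instance of the continuity of
entropy along entropy-tight sequences, as used by \citet*{AAV}.

\begin{lemma}\label{L:rare}
Let the variables $Y_\ell$ all have the same law $\mu$, with $H(\mu)<\infty$,
and let $\P(E_\ell)\to0$. Then $H(Y_\ell^{E_\ell})\to0$.
\end{lemma}

\begin{proof}
The numbers $\P(E_\ell,\,Y_\ell=y)$ are at most $\mu(y)$ and tend to $0$. The
function $-x\log x$ increases on $[0,1/e]$, and $\mu(y)\le1/e$ for all but at
most two values of $y$. By dominated convergence, the contribution of the
values other than $*$ tends to $0$. So does the contribution of $*$, whose
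probability tends to $1$.
\end{proof}

\section{Registers}\label{s:registers}

A {\bf register} for a group $\Lambda$ consists of a finite set $Q$, a map
$\varphi:Q\to\Lambda$, and a permutation $\pi_\lambda$ of $Q$ for each
$\lambda\in\Lambda$. No relation between the permutations is required. The
intention is that $\pi_\lambda$ multiplies the stored value by $\lambda$. The
error is measured by the {\bf defect}
\[
\kappa(\lambda,x)=\varphi(x)\,\lambda\,\varphi(\pi_\lambda x)^{-1}\in\Lambda .
\]
For example, a counter modulo $R$ is a register for $\Z$. When $1$ is added,
its defect is trivial unless the counter overflows.

Given a probability measure $\mu$ on $\Lambda$, we view $\kappa$ as a random
variable by taking $\lambda$ with law $\mu$ and, independently, $x$ uniform in
$Q$.

\begin{proposition}\label{p:register}
Let $\Lambda$ be countable and nilpotent of class $r$, and let
$H(\mu)<\infty$. There are registers $Q_\ell$, $\ell\ge2$, with defects
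$\kappa_\ell$, such that $|Q_\ell|$ is tower-bounded and
\[
\P(\kappa_\ell\ne1)\le\frac{r\,(H(\mu)+1)}{\ell^2},\qquad
\lim_{\ell\to\infty}H(\kappa_\ell)=0 .
\]
\end{proposition}

\begin{proof}
We use induction on $r$, and omit the index $\ell$. If $r=0$ then $\Lambda$ is
trivial and one point suffices. Otherwise let $Z$ be the center of $\Lambda$.
The image of $\mu$ in $\Lambda/Z$ has entropy at most $H(\mu)$. Let
$(\bar Q,\bar\varphi,\bar\pi)$ be the register for this image given by the
induction hypothesis, and let $\bar\kappa$ be its defect. We let $\Lambda$
index $\bar\pi$ and $\bar\kappa$ through the quotient map.

Fix a section $\sigma:\Lambda/Z\to\Lambda$ with $\sigma(1)=1$, and put
$\varphi_1=\sigma\circ\bar\varphi$. For $\lambda\in\Lambda$ and $y\in\bar Q$
define $z=z(\lambda,y)\in Z$ by
\begin{equation}\label{e:z}
\varphi_1(y)\,\lambda\,\varphi_1(\bar\pi_\lambda y)^{-1}
=\sigma(\bar\kappa(\lambda,y))\,z .
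\end{equation}
We will add one counter for each likely value of $z$. Let
\[
R=(\ell\,|\bar Q|)^2,\qquad L=\{\lambda:\mu(\lambda)\ge2^{-R}\},\qquad
D=z(L\times\bar Q).
\]
Then $|D|\le2^R|\bar Q|$. Markov's inequality for $-\log\mu(\lambda)$ gives
$\P(\lambda\notin L)\le H(\mu)/R$. Set
\[
Q=\bar Q\times\{0,\dots,R-1\}^D,\qquad
\varphi(y,k)=\varphi_1(y)\prod_{u\in D}u^{k_u},\qquad
\pi_\lambda(y,k)=(\bar\pi_\lambda y,k').
\]
Here $k'$ is obtained from $k$ by adding $1$ modulo $R$ to the coordinate
$z=z(\lambda,y)$ if $z\in D$, and $k'=k$ if $z\notin D$. Each $\pi_\lambda$ is
a permutation of $Q$. The formula for $Q$ shows that $|Q|$ is tower-bounded
when $|\bar Q|$ is.

Since $D$ is central, \eqref{e:z} gives $\kappa=\sigma(\bar\kappa)\kappa'$,
where
\[
\kappa'=\begin{cases}
1 & z\in D,\ k_z<R-1,\\
z^R & z\in D,\ k_z=R-1,\\
z & z\notin D.
\end{cases}
\]
Let $E$ be the event that one of the last two cases occurs. As $k$ is uniform
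and independent of $(\lambda,y)$,
\[
\P(E)\le\frac1R+\P(\lambda\notin L)\le\frac{H(\mu)+1}{R}
\le\frac{H(\mu)+1}{\ell^2}.
\]
This proves the bound on $\P(\kappa\ne1)$. Finally, $\kappa'$ is a function of
$(\lambda^E,y^E)$, and so
\[
H(\kappa)\le H(\bar\kappa)+H(\lambda^E)+\P(E)\log|\bar Q| .
\]
As $\ell\to\infty$, the three terms tend to $0$ by the induction hypothesis,
Lemma~\ref{L:rare}, and the choice of $R$, respectively.
\end{proof}

\section{The entropy of a subgroup}\label{s:subgroups}

Throughout this section we fix a chart $(\Omega,c,\Lambda,m)$ for $G$ and a
register $(Q,\varphi,\pi)$ for $\Lambda$.

The group $G$ acts freely on $\Omega\times\Lambda$ by
\[
(\omega,\lambda)g=(\omega g,\lambda\,c(g,\omega)),
\]
and this action commutes with left multiplication by $\Lambda$ in the second
coordinate. Let $\cX=\Omega\times Q$, with the product probability measure. For
$\xi=(\omega,x)\in\cX$ write $\hat\xi=(\omega,\varphi(x))\in\Omega\times\Lambda$.
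Each subgroup $U\le G$ defines an equivalence relation on $\cX$:
\[
\xi\sim_U\zeta\quad\text{if and only if}\quad\hat\zeta\in\hat\xi\,U .
\]
Denote the class of $\xi$ by $[\xi]_U$.

The classes have at most $m|Q|$ points. Indeed, $(\omega g,x')$ can be
equivalent to $(\omega,x)$ only if $c(g,\omega)=\varphi(x)^{-1}\varphi(x')$,
which leaves at most $m$ choices of $g$ for each $x'$. The relation $\sim_G$ is
generated by restrictions of the measure-preserving maps
$(\omega,x)\mapsto(\omega g,x')$. Therefore a random point of $\cX$,
conditioned on its $\sim_G$-class, is uniform in that class.

\begin{definition}
For a measurable function $\chi$ on $\cX$ with countably many values, let
\[
\psi_\chi(U)=\E\log\big|\{\zeta\in[\xi]_U:\chi(\zeta)=\chi(\xi)\}\big| .
\]
When $\chi$ is constant we write $\psi(U)$, and call it the {\bf entropy of
$U$}.
\end{definition}

\begin{lemma}\label{L:psi}
For all subgroups $U,U'$ of $G$ the following hold.
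\begin{enumerate}
\item[(a)] $0\le\psi_\chi(U)\le\log(m|Q|)$.
\item[(b)] $\psi_\chi(U\cap U')+\psi_\chi(\langle U,U'\rangle)
\ge\psi_\chi(U)+\psi_\chi(U')$.
\item[(c)] $\psi(U)-\psi_\chi(U)$ is a nondecreasing function of $U$ with
values in $[0,H(\chi)]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) is the bound on the size of the classes. For the rest, condition on
the $\sim_G$-class $C$, so that $\xi$ is uniform in the finite set $C$. Put
$Y_U=([\xi]_U,\chi(\xi))$. Then $\psi_\chi(U)$ is the average over $C$ of
$\log|C|-H(Y_U)$.

Because $G$ acts freely on $\Omega\times\Lambda$, the pair $(Y_U,Y_{U'})$
defines the same partition of $C$ as $Y_{U\cap U'}$. Also,
$Y_{\langle U,U'\rangle}$ is a function of $Y_U$ and a function of $Y_{U'}$. So
(b) follows from \eqref{e:shannon}.

The difference in (c) is the average over $C$ of $H(\chi(\xi)\,|\,[\xi]_U)$.
Enlarging $U$ makes the conditioning coarser and can only increase this
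quantity. By concavity of entropy, the average is at most $H(\chi)$.
\end{proof}

\subsection*{The effect of conjugation}

For $s\in G$ define the {\bf transport map} $T_s$ and its defect $\kappa_s$ by
\[
T_s(\omega,x)=(\omega s,\pi_{c(s,\omega)}x),\qquad
\kappa_s(\omega,x)=\kappa(c(s,\omega),x).
\]
The map $T_s$ is a measure-preserving bijection of $\cX$. By the definition of
the defect,
\begin{equation}\label{e:transport}
\hat\xi\,s=\kappa_s(\xi)\cdot\widehat{T_s\xi},
\end{equation}
where the dot denotes the left action of $\Lambda$.

\begin{lemma}\label{L:conj}
Both $\psi(U)-\psi_{\kappa_s}(U)$ and $\psi(U^s)-\psi_{\kappa_s}(U)$ are
nondecreasing functions of $U$ with values in $[0,H(\kappa_s)]$.
\end{lemma}

\begin{proof}
For the first function this is Lemma~\ref{L:psi}(c). Suppose that
$\kappa_s(\xi)=\kappa_s(\zeta)$, and let $u\in G$. The equation
$\hat\zeta=\hat\xi u$ is equivalent to $\hat\zeta s=(\hat\xi s)u^s$. By
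\eqref{e:transport}, and since the two actions commute, the latter is
equivalent to $\widehat{T_s\zeta}=\widehat{T_s\xi}\,u^s$.

So, within each level set of $\kappa_s$, the map $T_s$ carries $\sim_U$ to
$\sim_{U^s}$. Hence $\psi_{\kappa_s}(U)=\psi_\chi(U^s)$ for
$\chi=\kappa_s\circ T_s^{-1}$. This $\chi$ has the same law as $\kappa_s$, and
Lemma~\ref{L:psi}(c) applies again.
\end{proof}

\subsection*{Short elements}

\begin{lemma}\label{L:short}
Let $U_0\le U$ be subgroups of $G$, and let $v=s_1\cdots s_k\in U\setminus U_0$.
Then
\[
\psi(U)-\psi(U_0)\ge1-\sum_{i=1}^k\P(\kappa_{s_i}\ne1).
\]
\end{lemma}

\begin{proof}
Let $T=T_{s_k}\circ\dots\circ T_{s_1}$, and let $F$ be the set of points for
which all $k$ successive defects are trivial. The transport maps preserve the
measure, so $\P(F)$ is at least the right hand side of the claim. For
$\xi\in F$, equation \eqref{e:transport} gives $\widehat{T\xi}=\hat\xi v$. Thus
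$T\xi\sim_U\xi$ and, by freeness, $T\xi\not\sim_{U_0}\xi$.

Consider a $\sim_U$-class $C$ with the uniform measure, and let $h_C$ be the
entropy of its partition into $\sim_{U_0}$-classes. The average of $h_C$ is
$\psi(U)-\psi(U_0)$, so it is enough to prove that $h_C\ge|C\cap F|/|C|$.

Let $C_1$ be a largest part, and put $q=|C_1|/|C|$. If $q\le1/2$ then
$h_C\ge1$ and we are done. Suppose that $q>1/2$. The injective map $T$ sends
$C_1\cap F$ into $C\setminus C_1$, so
\[
|C\cap F|\le2\,|C\setminus C_1|=2(1-q)|C| .
\]
On the other hand $h_C\ge-q\log q-(1-q)\log(1-q)\ge2(1-q)$, by concavity on
$[1/2,1]$.
\end{proof}

\section{Supermodular functions and their maximizers}\label{s:super}

Let $V$ be a vector space over a finite field, possibly of infinite dimension.
A real function $f$ on the finite-dimensional subspaces of $V$ is {\bf
supermodular} if
\[
f(U+U')+f(U\cap U')\ge f(U)+f(U') .
\]
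In that case $g(U)=f(U)-\theta\dim U$ is supermodular for every $\theta$. The
two lemmas below are versions of standard facts
\citep[see][]{Topkis78,Fujishige80}. We prove them because $V$ may be infinite.

\begin{lemma}\label{L:max}
Let $f$ be bounded and supermodular. For each $\theta>0$, the function
$f(U)-\theta\dim U$ has a maximizer $M_\theta(f)$ that contains all of its
maximizers. Moreover,
\begin{equation}\label{e:mass}
\theta\dim M_\theta(f)\le\sup f-f(0),\qquad
\int_0^\infty\dim M_\theta(f)\,d\theta=\sup f-f(0).
\end{equation}
\end{lemma}

\begin{proof}
Fix $\theta$ and let $g=f-\theta\dim$. For a finite-dimensional subspace $W$,
let $M$ maximize $g$ among the subspaces of $W$. Every finite-dimensional
$U\le V$ satisfies
\begin{equation}\label{e:add}
g(U+M)-g(U)\ge g(M)-g(U\cap M)\ge0 .
\end{equation}
It follows that the maximizers within $W$ are closed under sums, so there is a
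largest one, $M(W)$. It also follows that $M(W)\le M(W')$ when $W\le W'$. Since
$g(M(W))\ge g(0)$, we have $\theta\dim M(W)\le\sup f-f(0)$. The directed family
$\{M(W)\}$ therefore has a largest member, and this is $M_\theta(f)$.

The function $\Phi(\theta)=\max_U(f(U)-\theta\dim U)$ is convex on
$(0,\infty)$, and $-\dim M_\theta(f)$ is a subgradient at $\theta$. It tends to
$\sup f$ as $\theta\to0$, and equals $f(0)$ for large $\theta$. Integrating its
derivative gives the second formula.
\end{proof}

\begin{lemma}[Stability of maximizers]\label{L:stable}
Let $f_0,f_1$ be bounded and supermodular. Assume that $f_1-f_0$ is
nondecreasing with values in $[0,\eta]$. Then $M_\theta(f_0)=M_\theta(f_1)$ for
all $\theta>0$ outside a set of Lebesgue measure at most $\eta$.
\end{lemma}

\begin{proof}
Write $g_i=f_i-\theta\dim$ and $M_i=M_\theta(f_i)$. By the monotonicity of
$f_1-f_0$ and then \eqref{e:add},
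\[
g_1(M_0+M_1)-g_1(M_1)\ge g_0(M_0+M_1)-g_0(M_1)\ge0 .
\]
So $M_0+M_1$ maximizes $g_1$, which means that $M_0\le M_1$. By \eqref{e:mass},
\[
\int_0^\infty\big(\dim M_\theta(f_1)-\dim M_\theta(f_0)\big)\,d\theta
=(\sup f_1-\sup f_0)-(f_1(0)-f_0(0))\le\eta .
\]
The integrand is a nonnegative integer, and it vanishes only if the two
subspaces coincide.
\end{proof}

\section{Abelian sections of groups with a chart}\label{s:sections}

\begin{proof}[Proof of Theorem~\ref{T:tool}]
By Lemma~\ref{L:chart} and restriction, $G$ has a chart. Let $S$ be the finite
symmetric generating set that defines the word length. Let $\mu$ be the law of
$c(s,\omega)$ when $s$ is uniform in $S$ and independent of $\omega$. It has
finite entropy, so Proposition~\ref{p:register} provides registers $Q_\ell$.

The law of the defect of $Q_\ell$ is the average of the laws of the $\kappa_s$,
$s\in S$. Using concavity of entropy, we see that for all $\ell$ beyond some
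$\ell_0$,
\begin{equation}\label{e:small}
\sum_{s\in S}\P(\kappa_s\ne1)\le\frac1{2\ell},\qquad
\sum_{s\in S}H(\kappa_s)<\frac18 .
\end{equation}
We will show that for $\ell\ge\ell_0$ one can take
$d(\ell)=\lceil4\log(m|Q_\ell|)\rceil$, which is tower-bounded. For smaller
$\ell$ we then put $d(\ell)=d(\ell_0)$.

Fix $\ell\ge\ell_0$, and let $N_0,N,v$ be as in the theorem. We may assume that
$v\notin N_0$. Identify the subspaces of $V=N/N_0$ with the subgroups between
$N_0$ and $N$. Sums then correspond to generated subgroups, and $G$ acts
linearly on $V$ by conjugation. By Lemma~\ref{L:psi}, the functions
\[
\psi(U),\qquad\psi_{\kappa_s}(U),\qquad\psi^s(U):=\psi(U^s)
\]
are bounded and supermodular on the finite-dimensional subspaces of $V$.

By Lemma~\ref{L:conj}, we can apply Lemma~\ref{L:stable} with
$f_0=\psi_{\kappa_s}$ and with either $f_1=\psi$ or $f_1=\psi^s$. Hence, for
$\theta$ outside a set of measure $2H(\kappa_s)$,
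\[
M_\theta(\psi)=M_\theta(\psi_{\kappa_s})=M_\theta(\psi^s)
=M_\theta(\psi)^{s^{-1}} .
\]
By \eqref{e:small}, the exceptional sets for all $s\in S$ together have measure
less than $1/4$. So there is a $\theta\in[1/4,1/2]$ for which
$M=M_\theta(\psi)$ is invariant under $G$. By \eqref{e:mass} and
Lemma~\ref{L:psi}(a),
\[
\dim M\le4\log(m|Q_\ell|).
\]

It remains to check that $M$ contains $v$. Let $L$ be the line spanned by $v$,
and let $g=\psi-\theta\dim$. Lemma~\ref{L:short} and \eqref{e:small} give
$\psi(L)-\psi(0)\ge1/2$, where $0$ stands for the subgroup $N_0$. If
$v\notin M$, then $L\cap M=0$, and supermodularity yields
\[
g(M+L)-g(M)\ge g(L)-g(0)\ge\tfrac12-\theta\ge0 .
\]
This is impossible, because $M$ contains every maximizer of $g$. Thus $M$
contains $v$, and with it all conjugates of $v$.
\end{proof}

\section{Groups of intermediate growth and the main theorem}\label{s:main}

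\paragraph{Grigorchuk groups.} Let $w=w_1w_2\cdots\in\{0,1,2\}^\N$. The group
$G_w$ acts on the tree of binary words and is generated by four involutions
$a,b_0,b_1,b_2$. The generator $a$ flips the first letter. The generator $b_j$
finds the first $0$ of the word, say in position $k$, and flips the next letter
if $w_k\ne j$. In all other cases it does nothing. In particular, the action on
level $n$ depends only on $w_1,\dots,w_{n-1}$.

We use the following results of \citet{Grigorchuk84}. Every $G_w$ is transitive
on all levels. If $w$ is eventually constant, then $G_w$ is virtually abelian,
and hence finitely presented. Otherwise it has intermediate growth. If each
symbol occurs in $w$ infinitely often, then $G_w$ is a just-infinite torsion
group.

Let $\St(n)$ be the pointwise stabilizer of level $n$. The {\bf depth} of an
element $v\ne1$ is the largest $n$ with $v\in\St(n)$.

\begin{lemma}\label{L:depth}
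If $v\in G_w$ has word length at most $\ell$ and depth $n$, then
$\St(n)/\St(n+1)$ is an elementary abelian $2$-group in which the conjugates of
$v$ span a subspace of dimension at least $2^n/\ell$.
\end{lemma}

\begin{proof}
Call a vertex $y$ active for $g$ if $g$ flips the letter that follows the
prefix $y$. A generator has at most one active vertex on each level. If $y$ is
active for $gh$, then $y$ is active for $g$ or $yg$ is active for $h$. So $v$
has at most $\ell$ active vertices on level $n$, and it has at least one
because its depth is $n$.

Sending an element to the indicator of its active vertices on level $n$ embeds
$\St(n)/\St(n+1)$ in $\F_2^{\{0,1\}^n}$. Conjugation corresponds to permuting
the coordinates. By transitivity, the supports of the conjugates of $v$ cover
the level. Choose a basis of their span among these conjugates. The supports of
the basis vectors still cover the level, and each has at most $\ell$ points.
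\end{proof}

We now have all that is needed for the main result.

\begin{proof}[Proof of Theorem~\ref{T:main}]
In each case we exhibit a finitely generated subgroup for which the conclusion
of Theorem~\ref{T:tool} fails.

For (a), choose a nontrivial cyclic subgroup $C\le A$ and a prime $p$ with
$C^p\ne C$. The group $G=C\wr_X B$ is finitely generated. Its normal subgroups
$N=\bigoplus_XC$ and $N_0=\bigoplus_XC^p$ have quotient $\bigoplus_X\F_p$. Let
$v$ be a generator of the copy of $C$ at one point of $X$. Its conjugates span
all of $N/N_0$, which has infinite dimension.

For (b), let $\tow(1)=2$ and $\tow(n+1)=2^{\tow(n)}$. This function eventually
exceeds every tower-bounded function. For each $u\in\{0,1,2\}^k$, fix a finite
presentation of $G_{u000\cdots}$ on the generators $a,b_0,b_1,b_2$. Let
$\ell_k\ge k$ bound the lengths of all the relators in these $3^k$
presentations. Consider the sequences $w$ in which each symbol occurs
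infinitely often, and for which
\begin{equation}\label{e:run}
w_{k+1}=w_{k+2}=\dots=w_{k+\tow(\ell_k)}=0
\end{equation}
holds for infinitely many $k$. They form a countable intersection of dense open
sets, and hence a comeager set.

Take such a $w$, and a $k$ that satisfies \eqref{e:run}. Put
$w'=w_1\cdots w_k000\cdots$. The group $G_w$ has intermediate growth, so it is
not a quotient of the virtually abelian group $G_{w'}$. Therefore some relator
of $G_{w'}$, of length at most $\ell_k$, represents a nontrivial element $v$ of
$G_w$. The generators of $G_w$ and $G_{w'}$ act identically on level
$\tow(\ell_k)$, so the depth $n$ of $v$ is at least $\tow(\ell_k)$.

Apply Lemma~\ref{L:depth}, and take $N=\St(n)$ and $N_0=\St(n+1)$. Any function
$d$ as in Theorem~\ref{T:tool} would have to satisfy
\[
d(\ell_k)\ge2^{\tow(\ell_k)}/\ell_k
\]
for infinitely many $k$. Since $\ell_k\to\infty$, it cannot be tower-bounded.
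\end{proof}

\end{document}
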